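\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\av}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{hypothesis}[thm]{Hypothesis}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{examp}{Example}

\begin{document}

\title[A nineteen-point scheme for Monge-Amp\`ere equations]{A convergent nineteen-point scheme for the Monge-Amp\`ere and prescribed Gaussian curvature equations in three dimensions}
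\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the approximation of weak solutions of Monge-Amp\`ere type equations in three dimensions. The usual convergence proofs require monotone schemes, whose stencils must widen as the grid is refined. We show that a centred, non-monotone scheme on the fixed nineteen-point stencil is sufficient. The scheme averages the determinants of eight one-sided Hessians. It conserves the total Monge-Amp\`ere mass exactly, and it is a hyperbolic polynomial in the stencil values. For optimal transport on a torus or a cube we deduce that discrete convex solutions exist on every grid and converge uniformly for every non-negative integrable density. For positive data the discrete solution is unique and is found by Newton's method with an explicit continuation. It is second order accurate when the exact solution is smooth and uniformly convex. With a penalty at the boundary, the same operator converges to the generalised solution of the prescribed Gaussian curvature equation on every bounded convex domain, whether or not the Dirichlet data is attained.
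\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The graph of a convex function $u$ over a convex domain $\Omega\subset\R^3$ has Gaussian curvature $\kappa$ and boundary values $g$ when
\begin{equation}\label{eq:gauss}
\begin{cases}
\det(D^2u(x)) = \kappa(x)R(\nabla u(x)), & x\in\Omega\\
u(x) = g(x), & x\in\partial\Omega\\
u \text{ is convex,}
\end{cases}
\end{equation}
where $R(p)=(1+\abs{p}^2)^{5/2}$. The choice $R=1$ gives the Monge-Amp\`ere equation
\begin{equation}\label{eq:MA}
\det(D^2u(x)) = f(x),
\end{equation}
which also governs the optimal transport of a density $f$ to a uniform one. Solutions of these equations can be singular in the interior, and a solution of~\eqref{eq:gauss} can lie strictly below its boundary data~\cite{Bakelman}. A numerical method should therefore converge to weak solutions.

Froese~\cite{Froese} proved that consistent monotone schemes converge to the weak solution of~\eqref{eq:gauss} in the interior of a uniformly convex domain, by adapting the framework of Barles and Souganidis~\cite{BS}. Monotonicity is costly. A fixed stencil cannot support monotone approximations of all elliptic operators~\cite{MW}. Monotone Monge-Amp\`ere schemes therefore either enlarge the stencil as $h\to0$ or are consistent only for Hessians of limited anisotropy~\cite{BCM,FO,Mirebeau}. The cost is particularly high in three dimensions. Filtered schemes~\cite{FOFiltered} are more accurate, but they still contain a wide stencil scheme.

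Centred differences on a compact stencil have long been used in practice, and often perform well on singular examples~\cite{BFO}. They have no maximum principle. Most of the theory of non-monotone methods concerns smooth, uniformly convex solutions~\cite{BN,LR,SAK}; see the survey~\cite{NSZ}. Awanou~\cite{Awanou} treats non-smooth problems with $f\geq c>0$ by first regularising the data and passing to a subdomain. Feng, Lewis and Ward~\cite{FLW} obtain narrow stencil schemes under ellipticity and Lipschitz assumptions on the operator by adding a fourth order stabilisation. Gallistl and Tran~\cite{GT} prove convergence of finite elements for a uniformly elliptic regularisation of the planar equation. We do not know of a centred discretisation of~\eqref{eq:MA} on a fixed stencil, without stabilisation or regularisation, that has been proved to converge to weak solutions in three dimensions.

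\subsection{Contributions of this work}
This article provides such a discretisation. The standard nineteen-point scheme averages one-sided mixed differences and then takes a determinant. We take the determinants first and average afterwards. This leaves the stencil and the order of consistency unchanged, and it has the following consequences.

\begin{enumerate}
\item The discrete operator is a hyperbolic polynomial in the sense of G\aa rding~\cite{Garding}. Its cone provides a notion of discrete convexity, and the cube root of the operator is concave on this cone (section~\ref{sec:convexity}).
\item The operator is a discrete null Lagrangian: its sum over a periodic grid is unchanged by periodic perturbations (Theorem~\ref{thm:conservation}).
\item The transport problem on a torus or a cube has a discrete convex solution for all non-negative data. For positive data the solution is unique up to a constant, and Newton's method reaches it from a quadratic initial guess (Theorem~\ref{thm:wellposed}).
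\item The discrete solutions converge uniformly to the weak solution for every density $f\geq0$ in $L^1$, with no smoothing of $f$ (Theorem~\ref{thm:weak}). If the solution is $C^4$ and uniformly convex, the error is $O(h^2)$ in the maximum norm and in a discrete $H^2$ norm (Theorem~\ref{thm:second}).
\item Combined with a boundary penalty, the operator yields a convergent method for the generalised Dirichlet problem~\eqref{eq:gauss}. The domain need only be bounded and convex, and the curvature bounded and measurable (Theorem~\ref{thm:gauss}).
\end{enumerate}

The convergence proof uses no comparison principle for the scheme. Concavity shows that a mollified discrete solution is almost a sub-solution. Conservation shows that it has almost the correct total mass. Together these force it to be almost a solution.

Several ingredients have known counterparts. The planar version of the operator is the conservative form of the von K\'arm\'an bracket used by Bilbao~\cite{Bilbao} for plate equations. Averages of characteristic polynomials with real roots are central to the work of Marcus, Spielman and Srivastava~\cite{MSS}, though the case needed here is elementary. Positive semi-definite centred Hessians were used to approximate convex functions by Aguilera and Morin~\cite{AM}. The combination of concavity with a volume identity is familiar from the classical uniqueness proofs for the Minkowski and Calabi problems.

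\section{Weak Solutions}\label{sec:weak}

We write $\partial u$ for the subgradient of a convex function and $u^*$ for its Legendre transform. The Monge-Amp\`ere measure of $u$ is $E\mapsto\abs{\partial u(E)}$. It is weakly continuous under locally uniform convergence~\cite[Lemma~1.2.3]{Gutierrez}.

\subsection{The transport problem}\label{sec:transport}
Let $\T=(\R/4\Z)^3$ and $D=(-1,1)^3$. Functions and measures on $\T$ are identified with their periodic extensions.

\begin{definition}[Weak solution on the torus]
Let $\mu\geq0$ be a measure on $\T$ with $\mu(\T)=\abs{\T}$. A weak solution of $\det(D^2u)=\mu$ is a convex function $u$ such that $u-\frac12\abs{x}^2$ is periodic and $\abs{\partial u(E)}=\mu(E)$ for all Borel sets $E\subset\R^3$.
\end{definition}

For such a solution, $\nabla u^*$ is the optimal map from Lebesgue measure to $\mu$ on $\T$. This map is unique almost everywhere~\cite{Cordero}, so $u$ is unique up to a constant.

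We call a periodic function \emph{symmetric} if it is even about each face of $D$. Every function on $D$ has a symmetric extension. If $\mu=f\,dx$ with $f$ symmetric, then $u-\frac12\abs{x}^2$ is symmetric by uniqueness and $\partial u(D)\subset\bar D$. In this case $\nabla u$ is the Brenier map~\cite{Brenier} from $f$ on $D$ to the uniform density on $D$. Thus the torus includes the transport problem on a cube. The support of $f$ is arbitrary.

\subsection{Generalised solutions of the Dirichlet problem}
Let $\nu$ be the measure $dp/R(p)$ on $\R^3$.

\begin{hypothesis}[Conditions on data]\label{hyp}\leavevmode
\begin{enumerate}
\item[(H1)] $\Omega$ is a bounded, open, convex set and $g\in C^0(\partial\Omega)$.
\item[(H2)] Either $R(p)=(1+\abs{p}^2)^{5/2}$ or $R(p)=1$.
\item[(H3)] $\kappa\geq0$ is bounded and measurable, and is extended by zero outside $\Omega$.
\item[(H4)] $\int_\Omega\kappa\,dx<\nu(\R^3)$.
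\end{enumerate}
\end{hypothesis}

\begin{definition}[Generalised solution~\cite{Bakelman}]\label{def:generalised}
Consider the convex functions $u:\Omega\to\R$ such that
\begin{equation}\label{eq:generalised}
\begin{aligned}
&\nu(\partial u(E))=\int_E\kappa\,dx &&\text{for all Borel sets } E\subset\Omega,\\
&\limsup_{x\to y}u(x)\leq g(y) &&\text{for all } y\in\partial\Omega.
\end{aligned}
\end{equation}
The generalised solution of~\eqref{eq:gauss} is the largest of these functions.
\end{definition}

This is the solution approximated in~\cite{Froese}. Its existence under Hypothesis~\ref{hyp} is part of what is proved in section~\ref{sec:gauss}.

\section{Convexity Constraint}\label{sec:convexity}

\subsection{The discrete operator}
Let $D_i^\pm u(x)=\pm(u(x\pm he_i)-u(x))/h$. For each of the eight sign vectors $\sigma\in\{+,-\}^3$ we define a symmetric matrix $H^\sigma u$ with entries
\[
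u_{ii}=D_i^+D_i^-u,\qquad u_{ij}^\sigma=D_i^{\sigma_i}D_j^{\sigma_j}u\quad(i\neq j).
\]
Angle brackets denote the average over $\sigma$. The usual centred Hessian is $\bar Hu=\av{H^\sigma u}$, and the standard scheme uses $\det(\bar Hu)$. Our operator is
\begin{equation}\label{eq:operator}
\begin{split}
M^h[u]=\av{\det(H^\sigma u)}
={}&u_{11}u_{22}u_{33}+2\av{u_{12}^\sigma u_{23}^\sigma u_{31}^\sigma}\\
&-u_{11}\av{(u_{23}^\sigma)^2}-u_{22}\av{(u_{31}^\sigma)^2}-u_{33}\av{(u_{12}^\sigma)^2}.
\end{split}
\end{equation}
It involves only the nineteen points $x$, $x\pm he_i$ and $x\pm he_i\pm he_j$ with $i\neq j$. It is unchanged when an affine function is added to $u$, and it commutes with coordinate reflections. It is not monotone, since at a quadratic its derivative with respect to $u(x+he_1+he_2)$ has the sign of an off-diagonal cofactor.

\begin{lem}[Consistency]\label{lem:consistency}
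If $\phi\in C^4$ then $M^h[\phi]=\det(D^2\phi)+O(h^2)$ locally uniformly.
\end{lem}

\begin{proof}
We have $\bar H\phi=D^2\phi+O(h^2)$. The matrices $H^\sigma\phi-\bar H\phi$ are $O(h)$ and have average zero. Expand the determinant about $\bar H\phi$ and average.
\end{proof}

\subsection{Admissible grid functions}
Let $\J$ be the vector space of families $X=(X^\sigma)$ of real symmetric $3\times3$ matrices in which the diagonal is independent of $\sigma$ and $X_{ij}^\sigma$ depends only on $(\sigma_i,\sigma_j)$. We regard a symmetric matrix, such as $I$, as a constant family. Set
\[
P(X)=\av{\det (X^\sigma)},\qquad \bar X=\av{X^\sigma},\qquad \abs{X}^2=\av{\tr\left((X^\sigma)^2\right)}.
\]
Then $Hu(x)=(H^\sigma u(x))$ belongs to $\J$ and $M^h[u]=P(Hu)$.

\begin{lem}[Hyperbolicity]\label{lem:hyperbolic}
For every $X\in\J$ there are real numbers $\lambda_1,\lambda_2,\lambda_3$ such that
\[
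P(X+tI)=\prod_{j=1}^3(t+\lambda_j),\qquad \sum_j\lambda_j=\tr\bar X,\qquad\sum_j\lambda_j^2=\abs{X}^2.
\]
\end{lem}

\begin{proof}
For $i\neq j$ let $A_{ij}$ be the $2\times2$ matrix with entries $\frac12X_{ij}^\sigma$, whose rows are indexed by $\sigma_i$ and columns by $\sigma_j$. In terms of the Frobenius norm, $\av{(X_{ij}^\sigma)^2}=\norm{A_{ij}}^2$ and
\[
\abs{\av{X_{12}^\sigma X_{23}^\sigma X_{31}^\sigma}}=\abs{\tr(A_{12}A_{23}A_{31})}\leq\norm{A_{12}}\norm{A_{23}}\norm{A_{31}}.
\]
We can therefore choose a Hermitian matrix $Z$, with the same diagonal as $X$, such that
\[
\abs{Z_{ij}}=\norm{A_{ij}},\qquad \operatorname{Re}(Z_{12}Z_{23}Z_{31})=\av{X_{12}^\sigma X_{23}^\sigma X_{31}^\sigma}.
\]
Expanding as in~\eqref{eq:operator} gives $P(X+tI)=\det(Z+tI)$. The $\lambda_j$ are the eigenvalues of $Z$.
\end{proof}

Let $\Gamma$ be the connected component of $\{P>0\}$ that contains $I$. Lemma~\ref{lem:hyperbolic} says that $P$ is hyperbolic with respect to $I$. G\aa rding's theorem~\cite{Garding,HL} then gives the following.
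\begin{enumerate}
\item[(G1)] $\Gamma$ is an open convex cone, $P=0$ on $\partial\Gamma$, and $P^{1/3}$ is concave on $\bar\Gamma$.
\item[(G2)] For $Y\in\Gamma$ and $X\in\J$ there is a real vector $\lambda=\lambda(X;Y)$ with
\[
P(Y+tX)=P(Y)\prod_{j=1}^3(1+t\lambda_j).
\]
\item[(G3)] $X\in\Gamma$ if and only if all $\lambda_j(X;Y)>0$, and $X\in\bar\Gamma$ if and only if all $\lambda_j(X;Y)\geq0$. Moreover $\lambda_j(Y+X;Y)=1+\lambda_j(X;Y)$.
\end{enumerate}
We write $s_k(\lambda)$ for the elementary symmetric functions, so that $\abs{\lambda}^2=s_1^2-2s_2$.

\begin{lem}[Properties of the cone]\label{lem:cone}\leavevmode
\begin{enumerate}
\item[(a)] For $Y\in\Gamma$, the quantity $\abs{\lambda(X;Y)}^2$ is a positive definite quadratic form in $X$ that depends continuously on $Y$.
\item[(b)] If $X\in\bar\Gamma$ then $\abs{X}\leq\tr\bar X$, $\bar X\geq0$ and $P(X)\leq\det(\bar X)$.
\end{enumerate}
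\end{lem}

\begin{proof}
The numbers in Lemma~\ref{lem:hyperbolic} are $\lambda_j(X;I)$. They are non-negative if $X\in\bar\Gamma$, and then $\abs X\leq\tr\bar X$. For each sign vector $\tau$, the linear map $(X^\sigma)\mapsto(X^{\tau\sigma})$ preserves $P$ and $I$, and hence $\bar\Gamma$. The average of the eight images of $X$ is $\bar X$. By (G1), $\bar X\in\bar\Gamma$ and $\det(\bar X)=P(\bar X)\geq P(X)$. By (G3) with $Y=I$, $\bar X\geq0$. This proves (b).

By (G2), $s_k(\lambda(X;Y))$ is a homogeneous polynomial of degree $k$ in $X$ whose coefficients are continuous in $Y$. So $\abs{\lambda}^2$ is a non-negative quadratic form. If it vanishes at $X$ then $\pm X\in\bar\Gamma$, and (b) gives $X=0$.
\end{proof}

\begin{definition}[Admissible]
A grid function $u$ is \emph{admissible} if $Hu(x)\in\bar\Gamma$ at every grid point.
\end{definition}

This is our discrete convexity constraint. It says that the coefficients of the cubic $t\mapsto M^h[u+\frac t2\abs{x}^2]$ are non-negative.

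\section{Discrete Transport Problem}\label{sec:discrete}

Let $1/h$ be an integer and $\G^h=h(\Z+\frac12)^3$. We identify a grid function with the function that is constant on the cube of side $h$ centred at each grid point. The symbol $\sum_x$ denotes a sum over one period. Let $V_L$ be the set of grid functions
\[
u(x)=\tfrac L2\abs{x}^2+w(x),\qquad w\text{ periodic}.
\]
Given a periodic grid function $f\geq0$ with mean value $L^3>0$, we consider the scheme
\begin{equation}\label{eq:scheme}
M^h[u]=f\quad\text{on }\G^h,\qquad u\in V_L\text{ is admissible}.
\end{equation}
We call $u\in V_L$ symmetric if $w$ is symmetric. For symmetric functions,~\eqref{eq:scheme} is a scheme on $\G^h\cap D$ in which the outward difference quotient across each face of $D$ equals $L$.

If $u\in V_L$ is admissible then $w_{ii}\geq-L$. Also $D_i^+w$ has mean zero along each grid line, and $\abs{Hu}\leq\tr\bar Hu$, which has mean value $3L$. Hence
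\begin{equation}\label{eq:apriori}
\abs{D_i^\pm w}\leq4L,\qquad h^3\sum_x\abs{Hw}\leq CL.
\end{equation}
In particular, the admissible functions in $V_L$ for which $w$ has mean zero form a compact convex set.

\subsection{Conservation of mass}

\begin{thm}[Conservation]\label{thm:conservation}
For every $L\in\R$ and every $u\in V_L$, admissible or not,
\[
h^3\sum_xM^h[u](x)=L^3\abs{\T}.
\]
\end{thm}

\begin{proof}
Since $H^\sigma u=LI+H^\sigma w$,
\[
M^h[u]=L^3+L^2\sum_iw_{ii}+L\sum_{i<j}\left(w_{ii}w_{jj}-\av{(w_{ij}^\sigma)^2}\right)+M^h[w].
\]
The linear term sums to zero. Summation by parts gives $\sum_xw_{ii}w_{jj}=\sum_x(w_{ij}^\sigma)^2$ for each $\sigma$, so the quadratic term also sums to zero. It remains to treat
\[
M^h[w]=\frac16\sum_{\alpha,\beta\in S_3}\sgn(\alpha)\sgn(\beta)\av{\prod_{k=1}^3(H^\sigma w)_{\alpha(k)\beta(k)}}.
\]

Label the grid by $n\in\Z^3$, expand $w$ in Fourier modes, and insert the mode $e^{\mathrm{i}\xi^k\cdot n}$ in the $k$th factor. The sum over the grid retains only the triples with $\xi^1+\xi^2+\xi^3\in2\pi\Z^3$. Fix such a triple and a coordinate $i$, and put $\theta_k=\xi^k_i$. The coordinate $i$ occurs as the row index in factor $k=\alpha^{-1}(i)$ and as the column index in factor $l=\beta^{-1}(i)$. The sign $\sigma_i$ affects only the differences in direction $i$, so the average over $\sigma$ factorises. Direction $i$ contributes $h^{-2}T^i_{kl}$, where
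\begin{align*}
T^i_{kk}&=2\cos\theta_k-2,\\
T^i_{kl}&=\frac12\sum_\pm(e^{\pm \mathrm{i}\theta_k}-1)(e^{\pm \mathrm{i}\theta_l}-1)=\cos(\theta_k+\theta_l)-\cos\theta_k-\cos\theta_l+1\quad(k\neq l).
\end{align*}
The contribution of the triple is thus a multiple of
\[
\sum_{\alpha,\beta\in S_3}\sgn(\alpha)\sgn(\beta)\prod_{i=1}^3T^i_{\alpha^{-1}(i)\beta^{-1}(i)}.
\]
This is the coefficient of $t_1t_2t_3$ in $\det(t_1T^1+t_2T^2+t_3T^3)$.

Since $\theta_1+\theta_2+\theta_3\in2\pi\Z$, the first row of $T^i$ has sum
\[
(2\cos\theta_1-2)+(\cos\theta_3-\cos\theta_1-\cos\theta_2+1)+(\cos\theta_2-\cos\theta_1-\cos\theta_3+1)=0.
\]
The same is true of the other rows. All three matrices annihilate $(1,1,1)$, so the determinant vanishes identically.
\end{proof}

\begin{rem}\label{rem:four}
The identity depends on the dimension. In four dimensions, with $h=1$ and $w=(-1)^{n_1+\dots+n_4}$, we have $H^\sigma w=4w(\sigma\sigma^T-2I)$. Its determinant is $-4096$ at every point.
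\end{rem}

\begin{cor}[Linearised identities]\label{cor:identities}
Let $u\in V_L$ satisfy $Hu\in\Gamma$ everywhere, let $z$ be a periodic grid function, and put $\lambda=\lambda(Hz;Hu)$. Then
\[
\sum_xM^h[u]\,s_1(\lambda)=0,\qquad \sum_xM^h[u]\abs{\lambda}^2=\sum_xM^h[u]\,s_1(\lambda)^2.
\]
\end{cor}

\begin{proof}
By (G2), $M^h[u+tz]=M^h[u](1+ts_1+t^2s_2+t^3s_3)$. The sum over the grid is independent of $t$. Compare coefficients and use $\abs{\lambda}^2=s_1^2-2s_2$.
\end{proof}

The derivative of $M^h$ at $u$ is the map $z\mapsto M^h[u]s_1(\lambda)$. The second identity shows that it controls all the second differences of $z$. By Lemma~\ref{lem:cone}(a), its kernel consists of the constants. By the first identity and a count of dimensions, its range consists of all periodic grid functions with mean zero.

\subsection{Existence and uniqueness}

We construct the solution by Newton's method. In this subsection $\norm{r}^2=\sum_xr(x)^2$.

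\begin{thm}[Well-posedness]\label{thm:wellposed}
Let $f\geq0$ have mean value $L^3>0$.
\begin{enumerate}
\item[(a)] The solutions of~\eqref{eq:scheme} form a non-empty convex set. If $f$ is symmetric, this set contains a symmetric function.
\item[(b)] If $m=\min f>0$, the solution is unique up to a constant.
\item[(c)] If $m>0$, choose a positive integer $K\geq16\norm{f-L^3}/m$ and put
\[
f_k=L^3+\min\{k/K,1\}(f-L^3).
\]
Let $u_0=\frac L2\abs{x}^2$, and obtain $u_{k+1}$ from $u_k$ by one full Newton step for $M^h[u]=f_{k+1}$, with an increment of mean zero. Then every step is well defined, every $u_k$ is admissible, $u_k$ converges to a solution, and
\[
\norm{M^h[u_{K+j}]-f}\leq\frac m4\,4^{-2^j},\qquad j\geq0.
\]
\end{enumerate}
\end{thm}

\begin{proof}
We begin with (b). Let $u$ and $u+z$ be solutions, and put $\lambda=\lambda(Hz;Hu)$. At each point $1+\lambda_j>0$ and $\prod_j(1+\lambda_j)=1$. By the inequality of arithmetic and geometric means, $s_1(\lambda)\geq0$, with equality only if $\lambda=0$. Corollary~\ref{cor:identities} forces equality everywhere. So $Hz=0$ and $z$ is constant.

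For (c), note that $f_k\geq m$. We show by induction that $Hu_k\in\Gamma$ and $\norm{f_k-M^h[u_k]}\leq m/16$. This holds for $k=0$. If it holds for $k$, then $M^h[u_k]\geq m/2$, and the residual $r=f_{k+1}-M^h[u_k]$ has mean zero and satisfies $\norm r\leq m/8$. The Newton increment $z$ therefore exists. With $\lambda=\lambda(Hz;Hu_k)$, it is defined by $M^h[u_k]s_1(\lambda)=r$. Corollary~\ref{cor:identities} gives
\[
\sum_xM^h[u_k]\abs{\lambda}^2=\sum_x\frac{r^2}{M^h[u_k]}\leq\frac2m\norm{r}^2.
\]
Thus $\abs\lambda\leq2\norm r/m\leq1/4$ at every point, and $Hu_{k+1}\in\Gamma$ by (G3). Moreover
\[
\abs{f_{k+1}-M^h[u_{k+1}]}=M^h[u_k]\abs{s_2+s_3}\leq2M^h[u_k]\abs\lambda^2.
\]
Bounding the $\ell^2$ norm by the $\ell^1$ norm, we obtain
\[
\norm{f_{k+1}-M^h[u_{k+1}]}\leq\frac4m\norm r^2\leq\frac m{16}.
\]
This closes the induction. For $k\geq K$ the same inequality gives the quadratic decay. Compactness and (b) give convergence of $u_k$.

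For (a), solve with the positive data $(1-t)f+tL^3$ and let $t\to0$, using compactness. By Theorem~\ref{thm:conservation}, the solutions are exactly the admissible $u\in V_L$ with $M^h[u]\geq f$. This set is convex by (G1). If $f$ is symmetric, we average $w$ over the eight symmetries of $\T$ generated by the reflections in the faces of $D$.
\end{proof}

One can take $K=O(h^{-3/2}\max f/\min f)$. No regularity of the data enters this bound.

\section{Convergence of the Scheme}\label{sec:convergence}

\subsection{Stability}

For a function $f$ on $\T$, let
\[
\omega(f,\delta)=\sup_{\abs y\leq\delta}\norm{f(\cdot+y)-f}_{L^1(\T)}.
\]
Let $\nabla^h$ be the centred gradient, with components $\frac12(D_i^++D_i^-)$. The next result takes the place of a comparison principle. It shows that a discrete solution is close to an exact convex solution with nearby data.

\begin{thm}[Stability]\label{thm:stability}
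Let $u=\frac L2\abs x^2+w$ solve~\eqref{eq:scheme}, and let $h^{2/3}\leq\delta\leq1$. There is a smooth function $U=\frac{L'}2\abs x^2+W$, with $W$ periodic and $D^2U>0$, such that
\begin{gather}
0\leq L'-L\leq CL\frac{h^2}{\delta^3},\qquad \norm{W-w}_{L^\infty}+\norm{\nabla W-\nabla^hw}_{L^1(\T)}\leq CL\delta,\label{eq:close}\\
\norm{\det(D^2U)-f}_{L^1(\T)}\leq6\,\omega(f,\delta)+CL^3\frac{h^2}{\delta^3}.\label{eq:residual}
\end{gather}
Here $C$ is an absolute constant. If $u$ is symmetric, then $\nabla U$ is a diffeomorphism of $D$ onto $(-L',L')^3$.
\end{thm}

\begin{proof}
Let $\rho$ be a standard radial mollifier supported in the ball of radius $\delta$, and put $W=w*\rho$. By~\eqref{eq:apriori}, $w$ oscillates by at most $CL\delta$ on such a ball. Hence
\[
\abs{W-w}\leq CL\delta,\qquad \abs{D^kW}\leq CL\delta^{1-k}\quad(1\leq k\leq4).
\]
Each first difference of $\nabla^hw$ is an average of entries of $Hw$, so~\eqref{eq:apriori} also gives
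\begin{equation}\label{eq:BV}
\omega(\nabla^hw,\delta)\leq CL\delta.
\end{equation}
Differences commute with convolution. By Taylor's theorem,
\[
\abs{\nabla W-(\nabla^hw)*\rho}\leq CL\frac{h^2}{\delta^2}\leq CL\delta,\qquad
\abs{D^2W-(\bar Hw)*\rho}\leq C_0L\frac{h^2}{\delta^3}.
\]
We take $L'=L+2C_0Lh^2/\delta^3$. Then~\eqref{eq:close} holds, and by Lemma~\ref{lem:cone}(b),
\[
D^2U>(\bar Hu)*\rho\geq0.
\]

The same lemma gives $\det(\bar Hu)\geq f$. Since $\det^{1/3}$ is concave on positive semi-definite matrices,
\[
\det(D^2U)^{1/3}\geq f^{1/3}*\rho.
\]
For $a\geq b\geq0$ we have $a^2(a-b)\leq a^3-b^3\leq3a^2(a-b)$. Therefore
\begin{align*}
\left(f-\det(D^2U)\right)_+(x)&\leq3f(x)^{2/3}\int\left(f(x)^{1/3}-f(x-y)^{1/3}\right)_+\rho(y)\,dy\\
&\leq3\int\abs{f(x)-f(x-y)}\rho(y)\,dy.
\end{align*}
The integral of the left side over $\T$ is thus at most $3\omega(f,\delta)$.

The opposite sign is controlled by conservation. Since $W$ is periodic, $\int_\T\det(D^2U)=L'^3\abs\T$, while $\int_\T f=L^3\abs\T$. So
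\[
\norm{\det(D^2U)-f}_{L^1(\T)}=2\int_\T\left(f-\det(D^2U)\right)_++(L'^3-L^3)\abs\T,
\]
which proves~\eqref{eq:residual}.

Finally, $\nabla U$ is a diffeomorphism of $\R^3$ and $\partial_iU$ is strictly increasing in $x_i$. If $w$ is symmetric then so is $W$, and $\partial_iU=\pm L'$ on the planes $x_i=\pm1$. This proves the last assertion.
\end{proof}

\subsection{Weak solutions}
In the rest of this section we take $L=1$ and normalise all periodic parts to have mean zero.

\begin{thm}[Convergence to weak solutions]\label{thm:weak}
Let $f\in L^1(\T)$ be non-negative with mean value one, and let $f^h$ be its cell averages. Let $u^h$ be any solution of~\eqref{eq:scheme} with data $f^h$, and let $u$ be the weak solution of $\det(D^2u)=f$. Then $\max_{\G^h}\abs{u^h-u}\to0$ as $h\to0$.

The same conclusion holds for a measure $\mu$ whenever the data $f^h$ converges weakly to $\mu$ and $\omega(f^h,\delta_h)\to0$ for some $\delta_h\to0$ with $h^2/\delta_h^3\to0$.
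\end{thm}

\begin{proof}
The first statement is a case of the second with $\delta_h=\sqrt h$, because
\[
\omega(f^h,\delta_h)\leq\omega(f,\delta_h)+2\norm{f^h-f}_{L^1}\to0.
\]
Let $U^h$ be given by Theorem~\ref{thm:stability}. The periodic parts are bounded and uniformly Lipschitz, so along a subsequence they converge uniformly. By~\eqref{eq:residual}, $\det(D^2U^h)$ converges weakly to $\mu$. Thus every limit of $U^h$ is the normalised weak solution. The result follows from~\eqref{eq:close}.
\end{proof}

Every measure is covered by the second statement. It is enough to mollify $\mu$ at a scale $\eta_h\to0$ with $h^2/\eta_h^3\to0$ before taking cell averages, since then $\omega(f^h,\delta)\leq C\delta/\eta_h$ for $\delta\geq h$.

The stability estimate also gives a rate that does not depend on regularity of the solution. We do not expect the exponent to be sharp.

\begin{cor}[A rate for rough data]
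If $f$ in Theorem~\ref{thm:weak} is symmetric and of bounded variation, then $\max_{\G^h}\abs{u^h-u}\leq Ch^{1/10}$ for symmetric solutions $u^h$.
\end{cor}

\begin{proof}
We use the following result of Delalande and M\'erigot~\cite{DM}. The Brenier potentials from the uniform measure on $D$ to two probability measures on $\bar D$, normalised to have mean zero, differ in $L^2(D)$ by at most $CW_1^{1/2}$. Here $W_1$ is the Wasserstein distance between the two measures.

Take $\delta=\sqrt h$. The gradient of $U^h/L'$ maps $D$ onto $D$, and its Jacobian is within $C\sqrt h$ of $f$ in $L^1$. So, up to a constant, the Legendre transforms of $U^h/L'$ and $u$ differ by at most $Ch^{1/4}$ in $L^2(D)$. Both are $\sqrt3$-Lipschitz on $D$, so they differ there by at most $C(h^{1/4})^{2/5}$ pointwise. Transforming back does not increase this distance, and~\eqref{eq:close} completes the proof.
\end{proof}

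\subsection{Smooth solutions}

The next estimate needs no assumption that the discrete solution lies near the exact one.

\begin{thm}[Second order accuracy]\label{thm:second}
In the first statement of Theorem~\ref{thm:weak}, suppose that $u\in C^4$ and $D^2u>0$. Then for small $h$,
\[
\max_{\G^h}\abs{u^h-u}+\Big(h^3\sum_x\abs{H(u^h-u)}^2\Big)^{1/2}\leq Ch^2.
\]
\end{thm}

\begin{proof}
For small $h$, the values $Hu=D^2u+O(h)$ lie in a fixed compact subset of $\Gamma$. Put $z=u^h-u$ and $\lambda=\lambda(Hz;Hu)$. Since $f\in C^2$, Lemma~\ref{lem:consistency} gives
\[
\prod_j(1+\lambda_j)=\frac{f^h}{M^h[u]}=1+r,\qquad\abs r\leq Ch^2.
\]
Each factor is positive by (G3). Theorem~\ref{thm:conservation} gives $\sum_xM^h[u]\,r=0$, and Corollary~\ref{cor:identities} gives $\sum_xM^h[u]\,s_1(\lambda)=0$. With $\Phi(t)=t-\log(1+t)$, it follows that
\[
\sum_xM^h[u]\sum_j\Phi(\lambda_j)=-\sum_xM^h[u]\log(1+r)=\sum_xM^h[u]\,\Phi(r)\leq Ch^{-3}h^4.
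\]
All the terms on the left are non-negative, and $M^h[u]\geq c>0$. So $\Phi(\lambda_j)\leq Ch$ at every point, and $\abs{\lambda_j}\leq1/2$ for small $h$. In this range $\Phi(t)\geq t^2/4$. Hence $h^3\sum_x\abs\lambda^2\leq Ch^4$, and Lemma~\ref{lem:cone}(a) gives the bound on $Hz$.

Let $\hat z(k)$ be the discrete Fourier coefficients of $z$, with $k\in\Z^3$ in the fundamental cube centred at the origin. The symbol of the discrete Laplacian is comparable to $\abs k^2$ there, so
\[
\sum_{k\neq0}\abs{\hat z(k)}\leq C\Big(\sum_{k\neq0}\abs k^{-4}\Big)^{1/2}\norm{\tr\bar Hz}_{L^2(\T)}\leq Ch^2.
\]
The remaining coefficient $\hat z(0)$ is $O(h^2)$ by the normalisation and the accuracy of the midpoint rule.
\end{proof}

\section{Numerical Method for Prescribed Gaussian Curvature}\label{sec:gauss}

We now turn to~\eqref{eq:gauss} under Hypothesis~\ref{hyp}. After a dilation of the graph we may assume that $\bar\Omega\subset D$.

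\subsection{Discretisation at boundary}

For the monotone schemes of~\cite{Froese} it is enough to impose the Dirichlet data strongly. That is not possible here.

\begin{examp}
Suppose that, within one period, $u\in V_0$ vanishes outside a rectangular block of grid points in $D$. Every point outside the block lies on a coordinate plane on which $u$ vanishes. At such a point each $H^\sigma u$ has a zero $2\times2$ principal block, so $M^h[u]=0$. By Theorem~\ref{thm:conservation}, the sum of $M^h[u]$ over the block is zero. Thus $M^h[u]=1$ has no solution on the block with zero boundary values. In the same way, the continuous problem has no solution that is $C^2$ on the closed block. \hfill$\square$
\end{examp}

We impose the boundary condition weakly instead. We embed $\Omega$ in the cube $D$ and allow mass to accumulate near $\partial\Omega$ wherever $u$ reaches $g$. Let $\kappa^h$ be the cell averages of $\kappa$. For parameters $L\geq1$ and $0<\epsilon\leq1$, put
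\[
g^h(x)=\min_{y\in\partial\Omega}\{g(y)+2L\abs{x-y}\}.
\]
This function is $2L$-Lipschitz and satisfies $g^h\leq g$ on $\partial\Omega$. The scheme is
\begin{equation}\label{eq:gaussScheme}
\begin{cases}
M^h[u]=\kappa^hR(\nabla^hu)+\exp\left((u-g^h)/\epsilon\right)\quad\text{on }\G^h\cap D,\\
u\in V_L\text{ is symmetric and admissible.}
\end{cases}
\end{equation}
The parameter $L$ limits the slopes, which are unbounded where the Dirichlet data is lost. We let $L$ and $\epsilon$ depend on $h$ in such a way that
\begin{equation}\label{eq:parameters}
L\to\infty,\qquad\epsilon\log\frac1h\to0,\qquad L^5\Big(\omega(\kappa,\sqrt h)+\frac{\sqrt h}{\epsilon}\Big)\to0.
\end{equation}
This is always possible, because $\omega(\kappa,\delta)\to0$ as $\delta\to0$. If $\kappa$ has bounded variation, one can take $\epsilon=h^{1/4}$ and $L=h^{-1/25}$.

\subsection{Existence and stability}

The existence proof requires an estimate for a slightly larger family of equations,
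\begin{equation}\label{eq:family}
M^h[u]=\theta\kappa^hR(\nabla^hu)+\beta,\qquad\beta=c\exp\left((u-g^h)/\epsilon\right)\quad\text{on }\G^h\cap D,
\end{equation}
where $0\leq\theta\leq1$ and $c\geq0$ are constants.

\begin{lem}[Curvature balance]\label{lem:balance}
Let $u\in V_L$ be symmetric and admissible and satisfy~\eqref{eq:family}. Let $U$ be given by Theorem~\ref{thm:stability} with $\delta=\sqrt h$, and put $Q=(-L',L')^3$. Then $\abs{U-u}=o(1)$ on $D$. For every bounded Borel function $\zeta$,
\begin{equation}\label{eq:balance}
\int_Q\zeta\,d\nu=\theta\int_\Omega\zeta(\nabla U)\kappa\,dx+\int_D\zeta(\nabla U)\frac{\beta}{R(\nabla U)}\,dx+o(1)\sup\abs\zeta.
\end{equation}
The terms $o(1)$ tend to zero with $h$, uniformly in $u$, $\theta$, $c$ and $\zeta$.
\end{lem}

\begin{proof}
By~\eqref{eq:close},
\[
\norm{U-u}_{L^\infty(D)}+\norm{\nabla U-\nabla^hu}_{L^1(D)}\leq CL\delta=o(1).
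\]
Both gradients are bounded by $CL$ on $D$. In this range $R\leq CL^5$ and $\abs{\nabla R}\leq CL^4$. Also $\norm{\kappa^h-\kappa}_{L^1}\leq8\omega(\kappa,\sqrt3h)$. Using~\eqref{eq:BV}, we find that the symmetric extension of $\kappa^hR(\nabla^hu)$ satisfies
\[
\omega\left(\kappa^hR(\nabla^hu),\delta\right)\leq CL^5\left(\omega(\kappa,\delta)+\delta\right).
\]
The exponent in $\beta$ changes by at most $CL\delta/\epsilon=o(1)$ over a distance $\delta$, and this remains true after symmetric extension. By Theorem~\ref{thm:conservation}, $\int_D\beta\leq8L^3$. Hence $\omega(\beta,\delta)\leq CL^4\delta/\epsilon$.

Now~\eqref{eq:residual} and~\eqref{eq:parameters} give $\norm{\det(D^2U)-M^h[u]}_{L^1(D)}=o(1)$. Replacing $\kappa^hR(\nabla^hu)$ by $\kappa R(\nabla U)$ costs at most $CL^5(\omega(\kappa,\delta)+\delta)=o(1)$ in $L^1$. Since $R\geq1$,
\[
\norm{\frac{\det(D^2U)}{R(\nabla U)}-\theta\kappa-\frac\beta{R(\nabla U)}}_{L^1(D)}=o(1).
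\]
Multiply by $\zeta(\nabla U)$, integrate, and change variables by $p=\nabla U(x)$.
\end{proof}

\begin{lem}[Existence]\label{lem:existGauss}
For sufficiently small $h$, the scheme~\eqref{eq:gaussScheme} has a solution.
\end{lem}

\begin{proof}
Let $\mathcal K$ be the compact convex set of symmetric admissible $u\in V_L$ whose periodic part has mean zero. For $u\in\mathcal K$, set
\[
a=\int_D\kappa^hR(\nabla^hu),\qquad\theta=\frac{8L^3}{\max\{a,8L^3\}},\qquad c=\frac{(8L^3-a)_+}{\int_D\exp((u-g^h)/\epsilon)}.
\]
Let $f[u]$ be the symmetric extension of the right side of~\eqref{eq:family} with these constants. It is non-negative, has mean value $L^3$, and is continuous in $u$. By Theorem~\ref{thm:wellposed}(a), the map
\[
u\mapsto\{u'\in\mathcal K\mid M^h[u']=f[u]\}
\]
has non-empty convex values. Its graph is closed, so it has a fixed point $u$ by Kakutani's theorem.

If $c=0$ at the fixed point, then~\eqref{eq:balance} with $\zeta=1$ gives $\nu(Q)\leq\int_\Omega\kappa+o(1)$. Since $L\to\infty$, this contradicts (H4) for small $h$. So $c>0$ and $\theta=1$, and $u+\epsilon\log c$ solves~\eqref{eq:gaussScheme}.
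\end{proof}

\subsection{Convergence}

We identify the limit through its Legendre transform. Define
\[
G(p)=\max_{y\in\partial\Omega}\{p\cdot y-g(y)\}.
\]
The next lemma says that a solution is maximal if the slopes that are not used in the interior belong to supporting planes that touch the boundary data.

\begin{lem}[Characterisation of the generalised solution]\label{lem:characterisation}
Let $v\geq G$ be convex and Lipschitz on $\R^3$, and let $u=v^*$. Suppose that there is a non-zero measure $\nu_0\geq0$, supported in $\{v=G\}$, such that
\begin{equation}\label{eq:split}
\nu=(\nabla u)_\#(\kappa\,dx)+\nu_0.
\end{equation}
Then the restriction of $u$ to $\Omega$ is the generalised solution of~\eqref{eq:gauss}.
\end{lem}

\begin{proof}
{\bf Boundary condition.} Since $v\geq G$, we have $u\leq g$ on $\partial\Omega$, and $u$ is finite on $\bar\Omega$. Given $y\in\partial\Omega$ and $x\in\Omega$, write $x=(1-t)y+ty'$ with $y'\in\partial\Omega$. Then
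\[
u(x)\leq g(y)+t(g(y')-g(y)).
\]
Since $t\abs{y'-y}=\abs{x-y}$, one of $t$ and $\abs{y'-y}$ is at most $\abs{x-y}^{1/2}$. It follows that $\limsup_{x\to y}u(x)\leq g(y)$.

{\bf Equation.} The function $v$ is differentiable outside a Lebesgue null set. By~\eqref{eq:split}, this set is null for both measures on the right. So $\nu(\partial u(E))=\nu(\{\nabla v\in E\})$ for Borel sets $E\subset\Omega$. If $v(p)=G(p)$, a maximiser $y\in\partial\Omega$ in the definition of $G(p)$ belongs to $\partial v(p)$. Hence $\nabla v\in\partial\Omega$ almost everywhere with respect to $\nu_0$. Also $\nabla v(\nabla u(x))=x$ almost everywhere with respect to $\kappa\,dx$. Thus~\eqref{eq:split} gives $\nu(\partial u(E))=\int_E\kappa\,dx$.

{\bf Maximality.} Let $\tilde u$ be any convex function satisfying~\eqref{eq:generalised}, and let $\tilde v(p)=\sup_{x\in\Omega}\{p\cdot x-\tilde u(x)\}$. This function is finite and Lipschitz, and $\tilde v\geq G$. Thus $\psi=v-\tilde v$ is non-positive on the support of $\nu_0$. For $x\in\Omega$, the definition of the Legendre transform gives
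\begin{align}
\psi(p)&\leq\tilde u(x)-u(x)\quad\text{if }p\in\partial u(x),\label{eq:first}\\
\psi(p)&\geq\tilde u(x)-u(x)\quad\text{if }p\in\partial\tilde u(x).\label{eq:secondIneq}
\end{align}
Equality holds in~\eqref{eq:first} only if $x\in\partial\tilde v(p)$.

Let $\vartheta(t)=\arctan(t_+)$. By~\eqref{eq:generalised}, $\nabla\tilde v$ pushes the restriction of $\nu$ to $\partial\tilde u(\Omega)$ forward to $\kappa\,dx$. Using~\eqref{eq:split},~\eqref{eq:first} and~\eqref{eq:secondIneq} in turn, we obtain
\[
\int\vartheta(\psi)\,d\nu=\int_\Omega\vartheta(\psi(\nabla u))\kappa\,dx\leq\int_\Omega\vartheta(\tilde u-u)\kappa\,dx\leq\int_{\partial\tilde u(\Omega)}\vartheta(\psi)\,d\nu.
\]
These integrals are finite and the last is no larger than the first, so all are equal. By the equality case of~\eqref{eq:first}, $\partial v(p)$ and $\partial\tilde v(p)$ intersect for $\nu$-almost every $p$ with $\psi(p)>0$. The Lipschitz function $\psi_+$ therefore has zero gradient almost everywhere and is constant. It vanishes on the non-empty support of $\nu_0$. Hence $v\leq\tilde v$, and $u\geq\tilde u$ in $\Omega$.
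\end{proof}

\begin{thm}[Convergence]\label{thm:gauss}
Assume Hypothesis~\ref{hyp} and~\eqref{eq:parameters}. For sufficiently small $h$, the nineteen-point scheme~\eqref{eq:gaussScheme} has a solution. As $h\to0$, any choice of solutions $u^h$ converges locally uniformly in $\Omega$ to the generalised solution of~\eqref{eq:gauss}.
\end{thm}

\begin{proof}
Existence is Lemma~\ref{lem:existGauss}. We apply Lemma~\ref{lem:balance} with $\theta=c=1$, write $U^h$ for the resulting convex function, and put
\[
v^h(p)=\max_{x\in\bar D}\{p\cdot x-U^h(x)\}.
\]
These functions are convex and $\sqrt3$-Lipschitz.

{\bf Lower bound.} By Theorem~\ref{thm:conservation}, $\beta\leq8L^3h^{-3}$ at every grid point. So
\[
u^h\leq g^h+\epsilon\log(8L^3h^{-3})=g^h+o(1).
\]
It follows that $U^h\leq g+o(1)$ on $\partial\Omega$, and hence
\begin{equation}\label{eq:lower}
v^h\geq G-o(1)\quad\text{uniformly on }\R^3.
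\end{equation}

{\bf Contact with the data.} Let $B^h$ be the union of the cells in $D$ at whose centres $u^h\geq g^h-\sqrt\epsilon$. The integral of $\beta$ over $D\setminus B^h$ is at most $8e^{-1/\sqrt\epsilon}=o(1)$. Let $\nu_0^h$ be the push-forward under $\nabla U^h$ of the measure $\beta\,dx/R(\nabla U^h)$ restricted to $B^h$. Then~\eqref{eq:balance} becomes
\begin{equation}\label{eq:balance2}
\int_Q\zeta\,d\nu=\int_\Omega\zeta(\nabla U^h)\kappa\,dx+\int\zeta\,d\nu_0^h+o(1)\sup\abs\zeta.
\end{equation}
Let $x\in B^h$ and $p=\nabla U^h(x)$, and let $y\in\partial\Omega$ attain the minimum in $g^h(x)$. For small $h$ we have $\abs p\leq\sqrt3L'\leq2L$. Therefore
\[
v^h(p)=p\cdot x-U^h(x)\leq p\cdot x-g(y)-2L\abs{x-y}+o(1)\leq p\cdot y-g(y)+o(1).
\]
Thus
\begin{equation}\label{eq:contact}
v^h\leq G+o(1)\quad\text{uniformly on the support of }\nu_0^h.
\end{equation}

{\bf Passage to the limit.} By (H4) there is a closed ball whose $\nu$-measure exceeds $\int_\Omega\kappa\,dx$. By~\eqref{eq:balance2}, the mass of $\nu_0^h$ in this ball is bounded away from zero for small $h$, and its mass in any fixed ball is bounded above. Together with~\eqref{eq:lower} and~\eqref{eq:contact}, this shows that the $v^h$ are locally bounded. Along a subsequence, $v^h\to v$ locally uniformly and $\nu_0^h\to\nu_0\neq0$ against continuous functions of compact support. We have $v\geq G$, with equality on the support of $\nu_0$.

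Let $u=v^*$. If $x\in\Omega$ is at distance $d$ from $\partial\Omega$, then~\eqref{eq:lower} gives
\[
p\cdot x-v^h(p)\leq\max g+o(1)-d\abs p,
\]
and the same bound holds for $v$. For $x$ in a compact subset of $\Omega$, the suprema in $U^h(x)=\sup_p\{p\cdot x-v^h(p)\}$ and in $u(x)$ are therefore attained in a fixed ball. So $U^h\to u$ locally uniformly in $\Omega$. By convexity, $\nabla U^h\to\nabla u$ almost everywhere in $\Omega$.

We pass to the limit in~\eqref{eq:balance2} for continuous $\zeta$ of compact support and obtain~\eqref{eq:split}. By Lemma~\ref{lem:characterisation}, $u$ is the generalised solution. The limit does not depend on the subsequence, and $\abs{u^h-U^h}\to0$. This completes the proof.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

Weak solutions of the three-dimensional Monge-Amp\`ere equation can be computed without monotonicity and without a wide stencil. Averaging the determinants of the one-sided Hessians gives a nineteen-point operator that is both hyperbolic and conservative. For the transport problem, these two properties yield existence, convergence for all integrable densities, and second order accuracy for smooth solutions. For positive data they also yield uniqueness and a convergent Newton iteration. With a boundary penalty, they yield convergence to generalised surfaces of prescribed Gaussian curvature on every bounded convex domain.

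Several questions remain open. We have not proved convergence of the standard operator $\det(\bar Hu)$ in three dimensions. It has the required concavity, but it does not conserve mass. By Remark~\ref{rem:four}, the present operator is not conservative in four dimensions. For the Dirichlet problem we have proved convergence without a rate, and the conditions~\eqref{eq:parameters} are unlikely to be sharp. Finally, the results here are analytical, and the practical performance of the scheme has still to be tested.

\end{document}
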